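# When does equivariant stable homotopy theory embed in motivic homotopy theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller and Ormsby proved that genuine $C_2$-spectra embed fully faithfully in motivic spectra over a real closed field. We determine all finite Galois extensions $L/k$ of perfect fields for which their functor is fully faithful, both integrally and at each prime. The integral condition is that $L$ has characteristic zero and $L^\times$ is divisible. This disproves their conjecture on the question. We also extend their embedding to every finite group acting on an algebraically closed field of characteristic zero. In particular, genuine $(G\times C_2)$-spectra embed fully faithfully in $G$-equivariant motivic spectra over any real closed field.

## 1. Introduction

Let $L/k$ be a finite Galois extension of perfect fields with group $G$. Heller and Ormsby [HO1] constructed a symmetric monoidal left adjoint
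$$c_{L/k}\colon \mathrm{Sp}^G\to \mathrm{SH}(k),\qquad \Sigma^\infty_+G/H\mapsto\Sigma^\infty_+\operatorname{Spec}L^H,$$
from genuine $G$-spectra to motivic spectra.

### Previous results

* Levine [Le] proved that $c_{k/k}$ is fully faithful when $k$ is algebraically closed of characteristic zero. Wilson and Østvær [WØ] proved the analogue in positive characteristic, with the characteristic inverted.
* For $k$ real closed, Heller and Ormsby proved that $c_{k(i)/k}$ is fully faithful after $(p,\eta)$-completion [HO1], and later without completion [HO2].
* Conversely, full faithfulness forces either $L=k$ quadratically closed, or $k$ euclidean and $L=k(i)$ [HO1, Theorem 3.4]. (A field is *euclidean* if it is ordered and its positive elements are squares.) Heller and Ormsby conjectured that, in characteristic zero, $c_{L/L}$ is fully faithful only if $L$ is algebraically closed [HO1, Conjecture 3.7].

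Later work describes completed cellular or Artin–Tate categories over $\mathbb R$ [BS, BHS]. Bachmann, Burklund and Xu [BBX] compute the $(p,\eta)$-complete stable stems of a large class of fields. Allen and Piessevaux [AP] describe the $p$-complete cellular $A$-equivariant motivic category over $\mathbb C$ for finite abelian groups $A$.

### New results

Write $H^i(L,\mathbb F_p)$ for Galois cohomology with trivial coefficients.

**Theorem A.** *Let $L/k$ be a finite Galois extension of perfect fields.*

1. *$c_{L/k}$ is fully faithful if and only if $\operatorname{char}k=0$ and $L^\times$ is divisible.*
2. *Let $p$ be a prime. Then $c_{L/k}$ is fully faithful on $p$-local spectra if and only if all of the following hold:*
   * *(a) $\operatorname{char}k\ne p$;*
   * *(b) $L$ has no ordering, and $H^i(L,\mathbb F_p)=0$ for $1\le i\le p-1$;*
   * *(c) either $L=k$, or $[L:k]=2$ and $k$ has exactly one ordering.*
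3. *$c_{L/k}$ is faithful if and only if $\operatorname{char}k=0$ and either $L=k$, or $L=k(\sqrt a)$ with $a$ negative in some ordering of $k$.*

The maximal solvable extension $\mathbb Q^{\rm solv}$ of $\mathbb Q$ has divisible multiplicative group and is not algebraically closed. Hence **Conjecture 3.7 of [HO1] is false**. Likewise, $\mathrm{Sp}^{C_2}$ embeds fully faithfully in $\mathrm{SH}(\mathbb Q^{\rm solv}\cap\mathbb R)$, although this field is not real closed.

By part 3, a Galois group of order greater than two never gives an embedding. Larger groups do give embeddings if the action is allowed to have a kernel. For any action of a finite group $G$ on a field $L$ of characteristic zero there is a functor
$$c_{G,L}\colon\mathrm{Sp}^G\to\mathrm{SH}^G(L)$$
to equivariant motivic spectra. For a faithful action it is $c_{L/L^G}$.

**Theorem B.** *For every action of a finite group $G$ on an algebraically closed field $L$ of characteristic zero, $c_{G,L}$ is fully faithful. In particular, for every finite group $G$ and every real closed field $k$, there are fully faithful functors*
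$$\mathrm{Sp}^{G}\to \mathrm{SH}^G(k(i))\qquad\text{and}\qquad \mathrm{Sp}^{G\times C_2}\to\mathrm{SH}^G(k),$$
*where $G$ acts trivially on the fields.*

The embedding theorems of Levine and Heller–Ormsby are the case of a faithful action. The comparison for $G\times C_2$ was proposed as a problem in [HO1, §1.6].

The proof uses the following statement, which is anticipated in [HO1, §4.6] conditionally on slice convergence. Its complex analogue is due to Levine [Le]. Let $\mathrm{Re}\colon \mathrm{SH}(\mathbb R)\to\mathrm{Sp}^{C_2}$ be Betti realization.

**Theorem C.** *If $E\in\mathrm{SH}(\mathbb R)$ is effective and $E_{\mathbb Q}=0$, then realization gives an isomorphism $[c_{\mathbb C/\mathbb R}X,E]\cong[X,\mathrm{Re}\,E]$ for every $X\in \mathrm{Sp}^{C_2}$.*

There is some overlap with the completed results above. For $L=k$, the $(p,\eta)$-complete form of the "if" in Theorem A(1) can be read off from [BBX, Theorem 1.1]. The $p$-complete form of Theorem B for abelian groups acting trivially on $\mathbb C$ falls within the setting of [AP]. We do not treat non-faithful actions on fields that are not algebraically closed.

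## 2. Preliminaries

### Notation

We work with stable $\infty$-categories. For $E\in\mathrm{SH}(k)$ and a field extension $K/k$, let
$$\Gamma(K,E)=\operatorname{map}_{\mathrm{SH}(K)}(\mathbf 1,E_K)$$
be the mapping spectrum. It commutes with colimits in $E$. By continuity of $\mathrm{SH}$, it also commutes with filtered unions in $K$.

Write $E(q)=\Sigma^{0,q}E$, and $MA$ for motivic cohomology with coefficients in $A$. Let $\rho\colon\mathbf 1\to\mathbb G_m$ be the class of $-1$, and $C\rho$ its cofiber. Put $E[\rho^{-1}]=\operatorname{colim}_jE\otimes\mathbb G_m^{j}$, where powers are smash powers. The space of orderings of $k$ is $\operatorname{Sper}k$.

*Effective* spectra form the localizing subcategory generated by the $\Sigma^\infty_+X$ with $X$ smooth. *Very effective* spectra are generated by the same objects under colimits and extensions. We abbreviate the effective covers $f_q\mathbf 1$ and slices $s_q\mathbf 1$ of the sphere to $f_q$ and $s_q$.

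### Results used

Here $k$ is perfect and $p\neq\operatorname{char}k$.

**(F1)** $\pi_0\Gamma(k,\mathbf 1)=GW(k)$ [Mo]. Rank and signatures identify $GW(k)\otimes\mathbb Q$ with $\mathbb Q\times C(\operatorname{Sper}k,\mathbb Q)$, where $C$ denotes locally constant functions [Lam, Ch. VIII]. There is a natural splitting $E[1/2]=E^+\oplus E^-$, and $E^+_{\mathbb Q}=E\otimes M\mathbb Q$ [CD, §16].

**(F2)** [B2] The category $\mathrm{SH}(k)[\rho^{-1}]$ is equivalent to sheaves of spectra on $\operatorname{Sper}k$, naturally in $k$. For $k=\mathbb R$ the equivalence is $\Phi^{C_2}\mathrm{Re}$. Also $E^-=E[1/2,\rho^{-1}]$.

Consequently, if $\operatorname{Sper}K\to\operatorname{Sper}k$ is bijective, then $\Gamma(k,E)\simeq\Gamma(K,E)$ for all $\rho$-periodic $E$. By (F1), the same holds for $E=\mathbf 1_{\mathbb Q}$.

**(F3)** [V] The group $\pi_{-i}\Gamma(k,M\mathbb F_p(q))$ is $H^i(k,\mu_p^{\otimes q})$ for $0\le i\le q$, and zero otherwise. Moreover $H^i(k,\mu_p^{\otimes i})=K_i^M(k)/p$.

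**(F4)** [RSØ, Theorems 2.12 and 3.50]; see also [Le]. Let $A^{s,t}$ be the $E_2$-term of the classical $p$-local Adams–Novikov spectral sequence. Then
$$(s_q)_{(p)}\simeq\bigoplus_s\Sigma^{2q-s,q}MA^{s,2q}.$$
The slice tower commutes with algebraic extension of $k$. The limit $\lim_q(\mathbf 1/f_q)_{(p)}$ is the $\eta$-completion of $\mathbf 1_{(p)}$, which for odd $p$ is $\mathbf 1^+_{(p)}$.

We have $(s_0)_{(p)}=M\mathbb Z_{(p)}$. For $q>0$, the group $A^{s,2q}$ is finite, and vanishes unless $q=m(p-1)$ with $1\le s\le m$. For odd $p$ we have $A^{1,2p-2}=\mathbb F_p$ and $A^{2,4p-4}=0$ [Ra, §4.4]. In particular, for all $p$ and $q$, the spectrum $s_q/p$ lies in the thick subcategory generated by $M\mathbb F_p(q)$.

**(F5)** [BEØ, Theorem 1.1] Suppose $\operatorname{cd}_pk(i)<\infty$. Let $E$ be bounded below in the homotopy $t$-structure and annihilated by a power of $\rho$, and put $Y=E/p$. Then, for every $n$,
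$$\bigcap_q\operatorname{im}\bigl(\pi_n\Gamma(k,f_qY)\to\pi_n\Gamma(k,Y)\bigr)=0.$$
We apply this to spectra of the form $E=E'\otimes C\rho$, on which $\rho^2$ is zero.

**(F6)** [HO1, Theorems 4.17 and 4.19] $\mathrm{Re}(MA)$ is the Eilenberg–Mac Lane spectrum of the constant Mackey functor $A$. The realization map
$$\beta_E\colon\Gamma(\mathbb R,E)\to(\mathrm{Re}\,E)^{C_2}$$
is an equivalence for $E=\Sigma^\infty_+X\otimes M\mathbb F_p$ with $X$ smooth and projective.

**(F7)** [GH, Theorem 1.1] Let $\operatorname{char}k=0$, and let $Z$ be a smooth quasi-projective $k$-scheme with an action of a finite group $G$. For $H\le G$ put $W=N_G(H)/H$. Let $U_m$ be the open subscheme on which $W$ acts freely in the sum of $m$ copies of the regular representation of $W$. Then
$$(\Sigma^\infty_+Z)^G\simeq\bigoplus_{(H)}E_H,\qquad E_H=\operatorname{colim}_m\Sigma^\infty_+\bigl((U_m\times Z^H)/W\bigr),$$
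where the sum runs over conjugacy classes of subgroups.

**(F8)** [WØ] If $k$ is algebraically closed of positive characteristic, then $\mathbb S_{(p)}\to\Gamma(k,\mathbf 1_{(p)})$ is an equivalence.

### The functors $c_{G,L}$

We use the categories $\mathrm{SH}^G(-)$ of [Ho, GH]. If a normal subgroup $N$ acts faithfully on $L$, Galois descent gives $\mathrm{SH}^G(L)=\mathrm{SH}^{G/N}(L^N)$.

Let $L$ have characteristic zero and put $k=L^G$. Sending a finite $G$-set $T$ to $T\times\operatorname{Spec}k$ defines a symmetric monoidal left adjoint from pointed $G$-spaces to $\mathrm{SH}^G(k)$. It takes the regular representation sphere $(S^1)^{\wedge G}$ to the norm of $S^1$. This object is invertible, because the norm $\mathrm{SH}(k)\to\mathrm{SH}^G(k)$ is symmetric monoidal [B3, §3].

By the universal property of $\mathrm{Sp}^G$ [BHo, §9], the functor extends uniquely to $\mathrm{Sp}^G$. Pulling back to $L$ gives $c_{G,L}$. Uniqueness shows that these functors commute with restriction to subgroups and with base change, and recover $c_{L/k}$ for faithful actions.

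In positive characteristic we consider only faithful actions, and $c_{G,L}$ means $c_{L/L^G}$.

**Lemma 2.1.** *The following are equivalent, both integrally and $p$-locally.*

1. *$c=c_{G,L}$ is fully faithful.*
2. *$\operatorname{map}(\mathbb S,\Sigma^\infty_+O)\to\operatorname{map}(\mathbf 1,c\,\Sigma^\infty_+O)$ is an equivalence for all finite $G$-sets $O$.*
3. *For all $H\le G$, the functor $c_{H,L}$ induces an equivalence on the endomorphism spectrum of the unit.*

*In particular, full faithfulness passes to subgroups.*

*Proof.* The objects $\Sigma^\infty_+O$ are compact generators, are self-dual, and are closed under tensor product. Their images are dualizable, hence compact. This gives (1)⇔(2). Self-duality of $\Sigma^\infty_+G/H$ and the induction–restriction adjunctions give (2)⇔(3). ∎

## 3. Changing the base field

**Lemma 3.1.** *Let $k$ be perfect, $p\ne\operatorname{char}k$, and $\operatorname{cd}_pk(i)<\infty$. Let $E$ be a spectrum such that $\Sigma^{a,b}E$ is very effective for some $a,b$. Suppose that*
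$$\Gamma(k,E\otimes M\mathbb F_p(q))=0\ \text{ for all }q\ge0,\qquad \Gamma(k,E/p\,[\rho^{-1}])=0 .$$
*Then $\Gamma(k,E/p)=0$.*

*Proof.* Fix $j\ge0$ and put $Y=(E\otimes\mathbb G_m^j\otimes C\rho)/p$. By (F4), $s_q\otimes Y$ lies in the thick subcategory generated by $E\otimes M\mathbb F_p(q+j)$ and $E\otimes M\mathbb F_p(q+j+1)$. Hence $\Gamma(k,s_q\otimes Y)=0$, and
$$\Gamma(k,f_q\otimes Y)\to\Gamma(k,Y)$$
is an equivalence for all $q\geq 0$.

Since $f_q\otimes Y$ is $(q-b)$-effective, this map factors through $\Gamma(k,f_{q-b}Y)$. Thus (F5) gives $\Gamma(k,Y)=0$.

It follows that $\rho\colon\Gamma(k,E/p\otimes\mathbb G_m^j)\to\Gamma(k,E/p\otimes\mathbb G_m^{j+1})$ is an equivalence for all $j\ge0$. Therefore $\Gamma(k,E/p)\simeq\Gamma(k,E/p\,[\rho^{-1}])=0$. ∎

**Lemma 3.2.** *Let $k$ and $p$ be as in Lemma 3.1, and let $E$ be very effective. Let $K/k$ have transcendence degree at most one, with $\operatorname{Sper}K\to\operatorname{Sper}k$ bijective. If $\Gamma(k,-)\to\Gamma(K,-)$ is an equivalence on $E\otimes M\mathbb F_p(q)$ for all $q\ge0$, then it is an equivalence on $E/p$.*

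*Proof.* Write $\operatorname{Spec}K$ as a cofiltered limit of smooth connected affine $k$-schemes $U$ of dimension at most one. We claim that $\Sigma^\infty_+U$ is dualizable, and that its dual $U^\vee$ has $\Sigma^{2,1}U^\vee$ very effective.

In dimension zero, $\Sigma^\infty_+U$ is self-dual. In dimension one, write $U=\bar U\smallsetminus Z$ with $\bar U$ a smooth projective curve. Purity and Atiyah duality give dualizability and a cofiber sequence
$$\Sigma^{-2,-1}\Sigma^\infty_+Z\to \mathrm{Th}_{\bar U}(-T_{\bar U})\to U^\vee .$$
The spectrum $\Sigma^{2,1}\mathrm{Th}_{\bar U}(-T_{\bar U})$ is very effective, since $T_{\bar U}$ is Zariski locally trivial of rank one. This proves the claim.

Let $F$ be the cofiber of $\mathbf 1\to\operatorname{colim}U^\vee$. Then $\Sigma^{2,1}F$ is very effective. By continuity, the cofiber of $\Gamma(k,E')\to\Gamma(K,E')$ is $\Gamma(k,E'\otimes F)$ for every $E'$. Now apply Lemma 3.1 to $E\otimes F$. Its last hypothesis holds by (F2). ∎

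**Proposition 3.3.** *Let $k\subset K$ be real closed fields, and let $E\in\mathrm{SH}(k)$ be effective. Then $\Gamma(k,E/p)\to\Gamma(K,E/p)$ is an equivalence for every prime $p$.*

*Proof.* We may assume $E=\Sigma^\infty_+X$. The field $K$ is a filtered union of real closed subfields of finite transcendence degree over $k$. By continuity and induction we may assume that $K/k$ has transcendence degree one. By Lemma 3.2, it suffices to show that
$$\pi_n\Gamma(k,M)\to\pi_n\Gamma(K,M)$$
is bijective for every $M\mathbb F_p$-module $M$. We adapt Suslin's rigidity argument, in the form given in [SV].

Write $\operatorname{Spec}K=\lim U$, with $U$ ranging over smooth connected affine $k$-curves. Each $U$ has a $K$-point, hence a $k$-point by the Artin–Lang theorem. Together with continuity, this proves injectivity.

An element of $\pi_n\Gamma(K,M)$ has the form $\xi^*\alpha$, with $\alpha\in[\Sigma^n\Sigma^\infty_+U,M]$ and $\xi\in U(K)$ for some $U$. By [RØ], the cohomology theory represented by $M$ consists of homotopy invariant presheaves with transfers. They are killed by $p$. Evaluation of $\alpha$ on zero-cycles therefore defines homomorphisms on Suslin homology,
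$$H_0^{\rm Sus}(U_F)/p\to\pi_n\Gamma(F,M)\qquad(F=k,K),$$
compatible with base change. So it suffices to show that $H_0^{\rm Sus}(U)/p\to H_0^{\rm Sus}(U_K)/p$ is surjective.

By [SV, Theorem 3.1], $H_0^{\rm Sus}(U_F)$ is the Picard group of $\bar U_F$ relative to its boundary. A $k$-point of $U$ identifies it with $\mathbb Z\oplus J(F)$, where the generalized Jacobian $J$ is a semiabelian variety over $k$.

The group $J(k)/p$ embeds in the finite group $H^1(k,J[p])$. Choose representatives $x_1,\dots,x_r\in J(k)$. The assertion "every point of $J$ equals $x_j+py$ for some $j$ and some point $y$" is first order with parameters in $k$. By model completeness of real closed fields, it holds over $K$. This proves surjectivity. ∎

*Remark.* The reduction to $\mathbb R$ in [HO1, Proposition 2.20] embeds real closed fields of finite transcendence degree in $\mathbb R$, which is possible only for archimedean fields. Proposition 3.3 covers non-archimedean fields too. We do not use the embedding theorems of [HO1, HO2].

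## 4. Proof of Theorem C

Let $D(E)$ be the fiber of $\beta_E$. The functor $D$ is exact and preserves colimits. By resolution of singularities and purity, smooth projective varieties generate the effective category. So (F6) gives
$$D(E\otimes M\mathbb F_p)=0\quad\text{for every effective }E. \tag{4.1}$$

We claim that $D(E/p)=0$ for every effective $E$. We may assume $E=\Sigma^\infty_+X$. Fix $j\ge0$ and put $Y=(E\otimes\mathbb G_m^j\otimes C\rho)/p$. By (4.1) and (F4), $D(s_q\otimes Y)=0$. Hence
$$D(f_q\otimes Y)\xrightarrow{\ \simeq\ } D(Y)\qquad(q\ge0).$$

The spectrum $\mathbb G_m^{-q}\otimes f_q=f_0(\mathbb G_m^{-q})$ is the effective cover of a connective spectrum. It is therefore very effective [B1, Proposition 4]. Thus the underlying nonequivariant spectrum of $\mathrm{Re}(f_q)$ is $q$-connective. Also
$$\mathrm{Re}(C\rho)=\operatorname{cofib}(S^0\to S^\sigma)=\Sigma\,\Sigma^\infty_+C_2 ,$$
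where $S^\sigma$ is the sign sphere. By the Wirthmüller isomorphism, $\mathrm{Re}(f_q\otimes Y)^{C_2}$ is $(q+1)$-connective.

Fix $n$ and put $r=\max(0,n+1)$. For $q\ge r$ we obtain isomorphisms
$$\pi_nD(Y)\cong\pi_nD(f_q\otimes Y)\cong\pi_n\Gamma(\mathbb R,f_q\otimes Y),$$
compatible with the maps in the tower. So every element of $\pi_n\Gamma(\mathbb R,f_r\otimes Y)$ lifts to the $q$-effective spectrum $f_q\otimes Y$, for every $q\ge r$. By (F5), applied to $f_r\otimes Y$, this group is zero. Hence $D(Y)=0$.

As this holds for all $j\geq 0$, we get $D(E/p)\simeq D(E/p\,[\rho^{-1}])$. For a $\rho$-periodic spectrum $E'$ we have $(\mathrm{Re}\,E')^{C_2}=\Phi^{C_2}\mathrm{Re}\,E'$, so (F2) gives
$$D(E')=0\quad\text{for every $\rho$-periodic }E'. \tag{4.2}$$
This proves the claim.

If in addition $E_{\mathbb Q}=0$, then $D(E)$ vanishes rationally and modulo every prime, so $D(E)=0$. This proves Theorem C, on mapping spectra, for $X=\mathbb S$. Applying it to $E\otimes\Sigma^\infty_+\operatorname{Spec}\mathbb C$ and using self-duality gives the case $X=\Sigma^\infty_+C_2$. These two objects generate $\mathrm{Sp}^{C_2}$. ∎

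## 5. Proof of Theorem B

By the Artin–Schreier theorem, the image of $G$ in $\operatorname{Aut}(L)$ has order at most two, and $L=k(i)$ for a real closed field $k$ fixed by $G$. (For a trivial action, order a purely transcendental subfield over which $L$ is algebraic, and take a real closure.) The graph of $G\to\operatorname{Gal}(L/k)=C_2$ embeds $G$ in $\Pi=G\times C_2$. By Lemma 2.1, it suffices to treat $\Pi$ acting on $L$ through its second factor. That is, we consider
$$c\colon\mathrm{Sp}^\Pi\to\mathrm{SH}^\Pi(L)=\mathrm{SH}^G(k).$$

Let $k_0$ be the field of real algebraic numbers. It is contained in both $k$ and $\mathbb R$. Fix an integer $n$ and a finite $\Pi$-set $O$. Let $Z$ be the finite étale $G$-scheme over $k_0$ with $Z(k_0(i))=O$. For a $k_0$-algebra $R$, put
$$P=\pi_n^\Pi(\Sigma^\infty_+O),\qquad Q(R)=[\Sigma^n\mathbf 1,\Sigma^\infty_+Z_R]_{\mathrm{SH}^G(R)} .$$
The functor $c$ over $k_0$, followed by base change, gives maps $c_R\colon P\to Q(R)$. By Lemma 2.1, we must show that $c_k$ is bijective.

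We will show that $P$ and $Q(k)$ are abstractly isomorphic finitely generated abelian groups, and that $c_k$ is split injective. This suffices: a complement to the image then has rank zero and trivial torsion.

### Step 1: computing $Q(k)$

By (F7),
$$Q(k)\cong\bigoplus_{(H)}\pi_n\Gamma(k,E_H),$$
where the very effective spectra $E_H$ are defined over $k_0$. We claim that all three maps in
$$\Gamma(k,E_H)\leftarrow\Gamma(k_0,E_H)\to\Gamma(\mathbb R,E_H)\xrightarrow{\ \beta\ }(\mathrm{Re}\,E_H)^{C_2}$$
are equivalences. Modulo each prime, this follows from Proposition 3.3 and Theorem C. On $(E_H)^-_{\mathbb Q}$ it follows from (F2) and (4.2).

It remains to treat $(E_H)^+_{\mathbb Q}=E_H\otimes M\mathbb Q$. By transfers, the rational motives of $(U_m\times Z^H)/W$ and $Z^H/W$ are the $W$-coinvariants of those of $U_m\times Z^H$ and $Z^H$. Since $\operatorname{colim}U_m$ is motivically contractible [MV, §4.2], we get
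$$E_H\otimes M\mathbb Q\simeq\Sigma^\infty_+(Z^H/W)\otimes M\mathbb Q .$$
This is a finite sum of copies of $M\mathbb Q$ and $\Sigma^\infty_+\operatorname{Spec}k_0(i)\otimes M\mathbb Q$. Both are ring spectra, the second by self-duality. For either one, all four terms of the diagram have homotopy $\mathbb Q$ concentrated in degree zero; for the last term this uses (F6). The maps are unital, so they are equivalences. This proves the claim.

Put $U=\bigcup_mU_m(\mathbb C)$ and $Y_H=(U\times O^H)/W$. We have shown that
$$Q(k)\cong\bigoplus_{(H)}\pi_n^{C_2}(\Sigma^\infty_+Y_H). \tag{5.1}$$

### Step 2: comparison with $P$

The classical tom Dieck splitting gives
$$P\cong\bigoplus_{(\Lambda)\le\Pi}\pi_n\Sigma^\infty_+(O^\Lambda)_{hW_\Pi\Lambda}, \tag{5.2}$$
where $W_\Pi\Lambda=N_\Pi(\Lambda)/\Lambda$. In particular, $P$ is finitely generated. The same splitting for $C_2$ gives
$$\pi_n^{C_2}(\Sigma^\infty_+Y_H)\cong\pi_n\Sigma^\infty_+(Y_H)_{hC_2}\oplus\pi_n\Sigma^\infty_+Y_H^{C_2}.$$

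The space $U$ is contractible and $W$-free. Hence $(Y_H)_{hC_2}\simeq(O^H)_{h(W\times C_2)}$. These spaces give exactly the summands of (5.2) with $\Lambda\le G$.

Let $\sigma$ generate $C_2$. A point $x\in U\times O^H$ represents a fixed point of $Y_H$ precisely when $(w,\sigma)x=x$ for some $w\in W$. By freeness, $w$ is unique and $w^2=1$. Thus
$$Y_H^{C_2}=\coprod_{[w],\ w^2=1}\bigl(U^{(w,\sigma)}\times(O^H)^{(w,\sigma)}\bigr)/C_W(w),$$
where $[w]$ runs over conjugacy classes and $C_W(w)$ is the centralizer.

The element $(w,\sigma)$ is an antilinear involution of $V=\mathbb C[W]$, so its fixed space $V_0$ is a real form of $V$. For $1\neq g\in W$, the subspace $V_0\cap V^g$ is therefore proper in $V_0$. So $U_m(\mathbb C)^{(w,\sigma)}$ is the complement in $V_0^m$ of finitely many subspaces of codimension at least $m$. Consequently $U^{(w,\sigma)}$ is contractible.

Let $H_w\le N_G(H)\times C_2$ be the preimage of $\langle(w,\sigma)\rangle\le W\times C_2$. We obtain
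$$Y_H^{C_2}\simeq\coprod_{[w],\ w^2=1}(O^{H_w})_{hC_W(w)}.$$
Every subgroup $\Lambda\le\Pi$ not contained in $G$ is uniquely of the form $H_w$, with $H=\Lambda\cap G$. Conjugacy classes of such subgroups correspond to pairs $((H),[w])$, and
$$W_\Pi H_w=(C_W(w)\times C_2)/\langle(w,\sigma)\rangle\cong C_W(w).$$
So the spaces $Y_H^{C_2}$ give exactly the remaining summands of (5.2). With (5.1), this proves $Q(k)\cong P$.

### Step 3: $c_k$ is split injective

Consider the functor $X\mapsto X(\mathbb C)$ from smooth $G$-schemes over $\mathbb R$ to $\Pi$-spaces. It preserves finite products and takes $\mathbb A^1$ to an equivariantly contractible space.

It also takes equivariant Nisnevich squares to homotopy pushouts. Indeed, on the fixed points of any subgroup of $\Pi$, such a square is the pullback of an open inclusion along a local homeomorphism that is a homeomorphism over the closed complement. Squares of this kind are homotopy pushouts, as in [DI].

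Thom spaces of representations go to representation spheres. We therefore get a symmetric monoidal left adjoint $\mathrm{SH}^G(\mathbb R)\to\mathrm{Sp}^\Pi$. Its composite with $c$ is the identity on finite $\Pi$-sets, and hence on $\mathrm{Sp}^\Pi$. Thus $c_{\mathbb R}$ has a retraction.

Next, $Q(k)=\operatorname{colim}_RQ(R)$, where $R$ runs over the finitely generated $k_0$-subalgebras of $k$. This is the usual continuity argument. Smooth $G$-schemes over $k$, their morphisms and their Nisnevich squares all descend to some $R$. The object inverted in stabilization is defined over $k_0$. So $\mathrm{SH}^G(k)$ is the filtered colimit of the compactly generated categories $\mathrm{SH}^G(R)$, along functors preserving compact objects.

Since $Q(k)$ is a finitely presented abelian group, its identity lifts to a map $s\colon Q(k)\to Q(R)$ for some $R$. Since $P$ is finitely generated, after enlarging $R$ we have $s\,c_k=c_R$. By the Artin–Lang theorem there is a $k_0$-algebra map $R\to k_0\subset\mathbb R$. The composite
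$$Q(k)\xrightarrow{\ s\ }Q(R)\to Q(\mathbb R)\to P$$
is a retraction of $c_k$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

### 6.1. The characteristic

**Proposition 6.1.** *If $\operatorname{char}k=p$, then $\pi_n\mathbb S_{(p)}\to\pi_n\Gamma(k,\mathbf 1_{(p)})$ is zero for all $n>0$.*

The $p$-complete motivic stems in characteristic $p$ have recently been computed by Bachmann and Hopkins [BH]. The argument below does not use that computation. It rests on the observation of Morel and Voevodsky [MV, §4.3] that $B_{\text{ét}}\mathbb Z/p$ is $\mathbb A^1$-contractible in characteristic $p$.

*Proof.* For a smooth affine $k$-scheme $X$, let $T(X)$ be the groupoid of étale $\mathbb Z/p$-torsors over $X$. The suspension spectrum of such a torsor is dualizable in $\mathrm{SH}(X)$. Taking the trace of its identity defines a map of spaces
$$\chi_X\colon T(X)\to\operatorname{Map}_{\mathrm{SH}(X)}(\mathbf 1,\mathbf 1),$$
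natural in $X$. The target is $\mathbb A^1$-invariant, so $\chi_k$ factors through $|T(\Delta^\bullet_k)|$.

By Artin–Schreier theory, $T(\operatorname{Spec}R)$ is naturally the homotopy quotient of the set $R$ by the additive group $R$, acting by $a\cdot x=x+a^p-a$. The simplicial ring $\mathcal O(\Delta^\bullet_k)$ is contractible, since a path joins $0$ to $1$. So $|T(\Delta^\bullet_k)|$ is contractible, and $\chi_k$ is homotopic to a constant map.

Restrict $\chi_k$ to the component $B\mathbb Z/p$ of the trivial torsor. The transfer of a finite covering is a fiberwise trace [BG], and $c_{k/k}$ is symmetric monoidal. So this restriction is adjoint to
$$\Sigma^\infty_+B\mathbb Z/p\xrightarrow{\ \rm tr\ }\mathbb S\to\Gamma(k,\mathbf 1).$$
This composite therefore vanishes on the fiber $\Sigma^\infty B\mathbb Z/p$ of $\Sigma^\infty_+B\mathbb Z/p\to\Sigma^\infty_+\mathrm{pt}$. By the Kahn–Priddy theorem [KP], the transfer maps $\pi_n\Sigma^\infty B\mathbb Z/p$ onto $\pi_n\mathbb S_{(p)}$ for $n>0$. ∎

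### 6.2. The Galois group

**Lemma 6.2.** *Suppose $L\ne k$, and $c_{L/k}$ is faithful on $p$-local spectra for some $p$. Then $L=k(\sqrt a)$ with $a$ negative in some ordering of $k$.*

*Proof.* The mark homomorphism of the Burnside ring $A(G)$ is injective with finite cokernel. So there is an element $x\in A(G)$ of infinite order whose restriction to every proper subgroup is zero. For an algebraic extension $K/k$, the image of $c_{L/k}(x)$ in $GW(K)$ is
$$c_{LK/K}\bigl(\operatorname{res}^G_{\operatorname{Gal}(LK/K)}x\bigr).$$
Taking $K=\bar k$ shows that $c_{L/k}(x)$ has rank zero. By faithfulness it has infinite order, so by (F1) some signature is nonzero. For the corresponding real closure $K$ we must have $\operatorname{Gal}(LK/K)=G$. Thus $|G|=2$ and $L\not\subset K$. ∎

### 6.3. Odd primes

**Lemma 6.3.** *Let $p\neq\operatorname{char}k$. If $H^i(k,\mathbb F_p)=0$ for $1\le i\le p-1$, then $H^i(k,\mathbb F_p)=0$ for all $i>0$.*

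*Proof.* Put $k'=k(\mu_p)$. The group $\Delta=\operatorname{Gal}(k'/k)$ is cyclic of order $d$ dividing $p-1$, so $H^*(k,\mathbb F_p)=H^*(k',\mathbb F_p)^\Delta$.

By (F3), the ring $H^*(k',\mathbb F_p)$ is generated in degree one. Its degree one part is spanned by eigenvectors of $\Delta$. Hence $H^n(k',\mathbb F_p)$ is spanned by products $x_1\cdots x_n$ of eigenvectors, with characters $\chi_1,\dots,\chi_n$.

Suppose $n\ge d$. Two of the $d+1$ characters $1,\chi_1,\chi_1\chi_2,\dots,\chi_1\cdots\chi_d$ coincide. So some consecutive subproduct of $x_1\cdots x_n$, of length between $1$ and $d$, is $\Delta$-invariant. It vanishes by hypothesis. Thus $H^n(k',\mathbb F_p)=0$, and so $H^n(k,\mathbb F_p)=0$, for all $n\ge d$. ∎

**Proposition 6.4.** *Let $k$ be perfect, and let $p\ne\operatorname{char}k$ be odd.*

1. *For $1\le i\le p-1$ we have $\pi_{2p-3-i}\,\Gamma(k,\mathbf 1^+_{(p)})\cong H^i(k,\mathbb F_p)$.*
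2. *The unit $\mathbb S_{(p)}\to\Gamma(k,\mathbf 1^+_{(p)})$ is an equivalence if and only if these $p-1$ groups vanish.*

*Proof.* Localize everything at $p$. By (F4), $\Gamma(k,\mathbf 1^+)$ is the limit of a tower with layers $\Gamma(k,s_{m(p-1)})$ for $m\ge0$.

(1) The layer $m=0$ is concentrated in degree zero. The layer $m=1$ is $\Gamma(k,\Sigma^{2p-3,p-1}M\mathbb F_p)$. For $1\le i\le p-1$, its homotopy group in degree $2p-3-i$ is
$$H^i(k,\mu_p^{\otimes(p-1)})=H^i(k,\mathbb F_p).$$

By (F3), $\Gamma(k,\Sigma^{2q-s,q}MA)$ is $(q-s)$-connective for every finite $p$-group $A$. For $m=2$ only $s=1$ occurs, so that layer is $(2p-3)$-connective. For $m\ge3$ the layer is $m(p-2)$-connective. This number is at least $2p-3$ and tends to infinity with $m$. So in degrees $1,\dots,2p-4$ the limit has the same homotopy groups as the layer $m=1$. This proves (1).

(2) Necessity follows from (1), since $\pi_n\mathbb S_{(p)}=0$ for $0<n<2p-3$.

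Conversely, suppose the groups vanish. By Lemma 6.3 and (F3), $\Gamma(k,-)\to\Gamma(\bar k,-)$ is an equivalence on $M\mathbb F_p(q)$ whenever $p-1$ divides $q$. It is therefore an equivalence on every layer of the tower. Passing to the limit gives
$$\Gamma(k,\mathbf 1^+_{(p)})\simeq\Gamma(\bar k,\mathbf 1^+_{(p)})=\Gamma(\bar k,\mathbf 1_{(p)}).$$
The last spectrum is $\mathbb S_{(p)}$, by Theorem B in characteristic zero and by (F8) otherwise. ∎

### 6.4. Proof of Theorem A(2)

*Necessity.* Suppose $c_{L/k}$ is $p$-locally fully faithful. By Lemma 2.1, the unit $\mathbb S_{(p)}\to\Gamma(L,\mathbf 1_{(p)})$ is an equivalence. Since $\pi_{2p-3}\mathbb S_{(p)}\ne0$, Proposition 6.1 gives (a).

In degree zero we get $GW(L)_{(p)}=\mathbb Z_{(p)}$, so $L$ has no ordering. If $p=2$, the fundamental ideal $I\subset GW(L)$ vanishes $2$-locally. Hence $H^1(L,\mathbb F_2)=I/I^2=0$. If $p$ is odd, then $\mathbf 1_{(p)}=\mathbf 1_{(p)}^+$ over $L$ by (F2), and Proposition 6.4 applies. This proves (b).

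If $L\ne k$, Lemma 6.2 gives $G=C_2$. Then $GW(k)\otimes\mathbb Q\cong A(C_2)\otimes\mathbb Q$ has dimension two. By (F1), $k$ has exactly one ordering. This proves (c).

*Sufficiency.* Assume (a)–(c). By Lemma 2.1, we must show that the following maps are $p$-local equivalences:
$$u\colon\mathbb S\to\Gamma(L,\mathbf 1),\qquad\text{and, if }L\neq k,\qquad v\colon(\mathbb S_{C_2})^{C_2}\to\Gamma(k,\mathbf 1).$$

If $L\neq k$, let $K$ be the real closure of $k$. Since $L$ has no ordering, $LK=K(i)$. By Theorem B over $K$, the assertion about $v$ is equivalent to the assertion that
$$v'\colon\Gamma(k,\mathbf 1)\to\Gamma(K,\mathbf 1)$$
is a $p$-local equivalence.

Let $p$ be odd. For $u$, use Proposition 6.4 and the vanishing of the minus part over $L$. For $v'$, restriction embeds $H^i(k,\mathbb F_p)$ in $H^i(L,\mathbb F_p)$, because $[L:k]=2$. So Proposition 6.4 applies to $k$. It also applies to $K$. Thus $v'$ is a $p$-local equivalence on plus parts. It is an equivalence on minus parts by (F2), because $k$ has exactly one ordering.

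Let $p=2$. Then $L$ is quadratically closed. If $L\ne k$, then $L=k(i)$. Every $x\in k$ is a square in $L$, so $x$ or $-x$ is a square in $k$. Hence $k$ is euclidean.

A perfect quadratically closed field is the filtered union of its relatively algebraically closed subfields of finite transcendence degree over the prime field. These subfields are again perfect and quadratically closed. The same statement holds for euclidean fields. By continuity we may therefore assume finite transcendence degree, so that $\operatorname{cd}_2L<\infty$.

By (F3), $H^*(L,\mathbb F_2)=\mathbb F_2$. In the euclidean case, $H^*(k,\mathbb F_2)$ is generated by the class $(-1)$, and so maps isomorphically onto $H^*(K,\mathbb F_2)=\mathbb F_2[(-1)]$. Thus Lemma 3.2 applies, with $E=\mathbf 1$, to both $\bar L/L$ and $K/k$.

The two base change maps on $\Gamma(-,\mathbf 1)$ are therefore equivalences modulo $2$. They are rational equivalences by (F2), and hence $2$-local equivalences. This settles $v'$. It settles $u$ by Theorem B or (F8), applied to $\bar L$. ∎

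### 6.5. Proof of Theorem A(1)

By Lemma 2.1, $c_{L/k}$ is fully faithful if and only if (a)–(c) hold for every prime.

If they do, then $L$ has characteristic zero and has no cyclic extension of prime degree. It therefore has no nontrivial abelian extension. So it contains all roots of unity, and $L^\times$ is divisible by Kummer theory.

Conversely, suppose that $\operatorname{char}L=0$ and $L^\times$ is divisible. We show by induction on the prime $p$ that $\mu_p\subset L$. Otherwise $L(\mu_p)/L$ has a cyclic subextension of some prime degree $\ell<p$. Since $\mu_\ell\subset L$, this subextension is generated by an $\ell$-th root, contradicting divisibility.

Now (F3) gives $H^i(L,\mathbb F_p)\cong K^M_i(L)/p=0$ for $i>0$. As $-1$ is a square, $L$ has no ordering. So (a) and (b) hold for every $p$.

For (c) we follow the argument of Artin and Schreier. Let $H\le G$ have prime order $\ell$, and put $F=L^H$. The degree $[F(\mu_\ell):F]$ divides both $\ell$ and $\ell-1$, so $\mu_\ell\subset F$. Hence $L=F(\alpha)$, where $a=\alpha^\ell\in F$ is not an $\ell$-th power in $F$. Write $\alpha=\gamma^\ell$ with $\gamma\in L$. Then
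$$N_{L/F}(\gamma)^\ell=N_{L/F}(\alpha)=(-1)^{\ell-1}a .$$
This forces $\ell=2$ and $L=F(i)$. So $\operatorname{Gal}(L/k(i))$ has no subgroup of prime order, and $L=k(i)$.

Suppose $L\ne k$. Then $-1$ is not a square in $k$. Every sum $x^2+y^2=N_{L/k}(x+iy)$ is a square in $k$, because $x+iy$ is a square in $L$. Thus $k$ has an ordering. As in §6.4, $k$ is euclidean, so the ordering is unique. This proves (c). ∎

### 6.6. Proof of Theorem A(3)

If $c_{L/k}$ is faithful, then considering maps out of $\Sigma^n\Sigma^\infty_+G$ shows that $\pi_n\mathbb S\to\pi_n\Gamma(L,\mathbf 1)$ is injective. So the characteristic is zero by Proposition 6.1. Lemma 6.2 gives the condition on $L/k$.

Conversely, take $K=\bar k$ if $L=k$. Otherwise take $K$ to be a real closure of $k$ in which $a<0$. The composite of $c_{L/k}$ with base change to $K$ is $c_{LK/K}$, which is fully faithful by Theorem B. So $c_{L/k}$ is faithful. ∎
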